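# Convergence sets of formal power series: a characterization, and the failure of the union property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ma proved that a countable union of pluripolar hulls of compact pluripolar sets in $\mathbb P^n$ is the set of directions of convergence of a divergent formal power series. We replace this sufficient condition by a necessary and sufficient one. We also extend their theorem to a scale of hulls between the pluripolar hull and the projective hull, and determine the exact range in which the extension holds. For $n\ge2$ we show that the union of two convergence sets need not be a convergence set, which answers a question of Chen and Ma. We also show that the necessary condition of Ma and Neelon is not sufficient.

## 1. Introduction

Write $X=\mathbb P^n$. For $f\in\mathbb C[[Z_0,\dots,Z_n]]$, let $\operatorname{Conv}(f)$ be the set of $[Z]\in X$ for which the series $f(tZ)$ in $t$ has positive radius of convergence. By Hartogs' theorem, $f$ converges if and only if $\operatorname{Conv}(f)=X$. A *convergence set* is a set of the form $\operatorname{Conv}(f)\neq X$.

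A function $\psi\not\equiv-\infty$ on $X$ is *$\omega$-psh* if $\psi([Z])+\log|Z|$ is plurisubharmonic on $\mathbb C^{n+1}\setminus\{0\}$. For example, a nonzero homogeneous polynomial $p$ of degree $d\ge1$ defines the $\omega$-psh function
$$\ell_p([Z])=\tfrac1d\log|p(Z)|-\log|Z|.$$
A set $K$ is *pluripolar* if $K\subset\{\psi=-\infty\}$ for some $\omega$-psh $\psi$. Its *pluripolar hull* $K^*$ is the intersection of all such sets $\{\psi=-\infty\}$.

For a compact set $K$ and $0<t\le1$, consider this condition on a point $x$: there is a constant $C$ such that
$$\ell_p(x)\le C+t\max_K\ell_p+(1-t)\max_X\ell_p\qquad\text{for all }p. \tag{1}$$
The points satisfying (1) with $t=1$ form the *projective hull* $\widehat K$ of Harvey and Lawson [HL]. For $0\le\theta<1$, let $K^{[\theta]}$ be the set of points satisfying (1) for some $t>\theta$. Condition (1) appears in [CM, §3]. For compact pluripolar $K$ one has
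$$K\subset\widehat K\subset K^{[\theta]}\subset K^{[0]}=K^*,$$
the last equality being due to Chen and Ma.

### Previous results

For $n=1$, Sathaye [Sa], completing work of Lelong [Le], showed that the convergence sets are exactly the $F_\sigma$ polar sets. For $n\ge2$ the following was known.

* Levenberg and Molzon [LM] proved that convergence sets are pluripolar.
* Ma and Neelon [MN] proved that every convergence set has the form $\bigcup_j\widehat K_j$ with $K_j$ compact and pluripolar. Their proof gives an increasing sequence $K_j$. Building on [LM], they also showed that the projective hull of a compact pluripolar set is a convergence set, and that so is every countable union of closed complete pluripolar sets.
* Chen and Ma [CM, Theorem 4.5] proved that $\bigcup_jK_j^*$ is a convergence set for every sequence of compact pluripolar sets $K_j$.
* An increasing union of compact pluripolar sets with $\widehat K_j=K_j$ is a convergence set if it is a $G_\delta$ set ([CM, Corollary 5.3], from a lemma in [MN]).

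Chen and Ma also characterized the convergence sets contained in the graph of a transcendental entire function. They left open whether a countable union of convergence sets is always a convergence set [CM, remark before Corollary 5.9].

### New results

Let $\mathcal P$ be the set of continuous real-valued $\omega$-psh functions. For $x\in X$ and a Borel probability measure $\mu$ on $X$, put
$$c(x,\mu)=\sup_{\varphi\in\mathcal P}\Big(\varphi(x)-\int\varphi\,d\mu\Big)\in[0,\infty],\qquad J_x=\{\mu: c(x,\mu)<\infty\}.$$
The elements of $J_x$ are projective Jensen measures, of the kind used in [HL, §11].

**Theorem A.** *A set $E\subsetneq X$ is a convergence set if and only if it is the union of compact sets $L_1\subset L_2\subset\cdots$ (repetitions allowed) such that*
$$\sum_{j=1}^\infty\mu(X\setminus L_j)=\infty\qquad\text{for all }x\notin E\text{ and all }\mu\in J_x .$$

For the sets in the Chen–Ma theorem, every term of this series equals $1$. Using only its divergence gives more.

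**Theorem B.** *Let $K_1,K_2,\dots$ be compact pluripolar subsets of $X$.*

1. *If $K_1\subset K_2\subset\cdots$, then $\bigcup_jK_j^{[\theta]}$ is a convergence set for every $\theta\in[0,1)$.*
2. *If $E$ is any convergence set, then $E\cup\bigcup_jK_j^*$ is a convergence set.*

The Chen–Ma theorem is the case $E=\varnothing$ of part 2. Since $(K\cup L)^*=K^*\cup L^*$, it is also the case $\theta=0$ of part 1. The next theorem shows that Theorem B is sharp.

**Theorem C.** *Let $n\ge2$.*

1. *For every integer $q\ge2$ there are disjoint compact pluripolar sets $A_1,\dots,A_q$ such that no convergence set $E$ satisfies $\bigcup_iA_i\subset E\subset\bigcup_iA_i^{[1/q]}$. In particular, for $q=2$, the union of the two convergence sets $\widehat A_1$ and $\widehat A_2$ is not a convergence set.*
2. *There are compact pluripolar sets $K_1\subset K_2\subset\cdots$ such that no convergence set $E$ satisfies $\bigcup_jK_j\subset E\subset\bigcup_j\widehat K_j$. In particular, $\bigcup_j\widehat K_j$ is not a convergence set.*

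To summarize, let $n\ge2$ and put $K^{[1]}=\widehat K$. The statement "$\bigcup_jK_j^{[\theta]}$ is a convergence set" holds for all increasing sequences of compact pluripolar sets exactly when $\theta<1$. It holds for all sequences exactly when $\theta=0$.

## 2. Duality

The set $\mathcal P$ is convex, contains $0$, and is stable under adding constants. Pluripolar sets have measure zero, and finite unions of pluripolar sets are pluripolar. We use three further known facts.

* **(F1)** Every $\omega$-psh function is the limit of a decreasing sequence in $\mathcal P$ [GZ, Theorem 8.1].
* **(F2)** Every $\varphi\in\mathcal P$ equals $\sup\{\ell_p:\ell_p\le\varphi\}$. This is due to Siciak; see [Kl, Theorem 5.1.6] and [CM, Lemma 3.2].
* **(F3)** A compact set $K$ is pluripolar if and only if $\widehat K\ne X$ [HL, Corollary 4.4].

Call $u:X\to[0,\infty]$ an *envelope* if it is the pointwise supremum of a nonempty subfamily of $\mathcal P$. Envelopes are lower semicontinuous. The inequality
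$$u(x)\le c(x,\mu)+\int u\,d\mu\qquad(\mu\in J_x) \tag{2}$$
holds for every envelope $u$. By (F1), it also holds for every $\omega$-psh function.

The first lemma restates the usual description of convergence sets (compare [CM, Lemma 4.2]).

**Lemma 1.** *A set $E\subsetneq X$ is a convergence set if and only if $E=\{u<\infty\}$ for some envelope $u$.*

*Proof.* Let $f=\sum p_d$ be the homogeneous expansion of $f$. By the root test, $\operatorname{Conv}(f)=\{\sup_d\ell_{p_d}<\infty\}$, where constant and zero terms are omitted. So for divergent $f$ we may take $u=\sup_d\max(\ell_{p_d},0)$.

Conversely, let $u$ be an envelope. By (F2) and Lindelöf's theorem, $u=\sup_k\ell_{p_k}$ for some sequence $p_k$. Since $\ell_{p^r}=\ell_p$, we may assume that the degrees strictly increase. Then $\operatorname{Conv}(\sum_kp_k)=\{u<\infty\}$. ∎

For a lower semicontinuous function $Q:X\to[0,\infty]$, define the envelope
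$$V_Q=\sup\{\varphi\in\mathcal P:\varphi\le Q\}.$$
If $Q=0$ on a compact set $K$ and $Q=\infty$ elsewhere, we write $V_K$. The next lemma is a version of Edwards' duality theorem [Ed].

**Lemma 2.** *For every $x\in X$,*
$$V_Q(x)=\min_\mu\Big(c(x,\mu)+\int Q\,d\mu\Big),$$
*where $\mu$ runs over all probability measures on $X$.*

*Proof.* The inequality $\le$ is immediate. If $Q$ is finite and continuous, then
$$V_Q(x)=\sup_{\varphi\in\mathcal P}\big(\varphi(x)+\min_X(Q-\varphi)\big)=\sup_{\varphi\in\mathcal P}\min_\mu\Big(\varphi(x)+\int(Q-\varphi)\,d\mu\Big).$$
The last expression in parentheses is affine and continuous in each variable, and the probability measures form a weak-\* compact convex set. The minimax theorem [Si] therefore lets us exchange $\sup$ and $\min$, which gives the formula.

In general, take continuous functions $0\le Q_k\uparrow Q$. We may assume $V_Q(x)<\infty$. The sets
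$$\Big\{\mu: c(x,\mu)+\int Q_k\,d\mu\le V_Q(x)\Big\}$$
decrease with $k$. They are nonempty by the continuous case, and compact because $c(x,\cdot)$ is lower semicontinuous. By monotone convergence, any $\mu$ in their intersection satisfies $c(x,\mu)+\int Q\,d\mu\le V_Q(x)$. ∎

For compact $K$, put
$$h_K(x)=\sup\{\mu(K):\mu\in J_x\}.$$
Clearly $h_{K\cup L}\le h_K+h_L$. This function plays the role of pluriharmonic measure in [LP]. The description of $K^*$ below is a form of [CM, Theorem 2.19].

**Lemma 3.** *Let $K$ be compact.*

(a) *If $h_K(x)\le\theta$ and $s>0$, there is $\varphi\in\mathcal P$ with $\varphi\le s$ on $X$, $\varphi<0$ on $K$, and $\varphi(x)>(1-\theta)s-1$.*

(b) *For $0\le\theta<1$ we have $K^{[\theta]}=\{h_K>\theta\}$. Also $\widehat K=\{V_K<\infty\}\subset\{h_K=1\}$.*

(c) *If $h_K(x)<1$ for some $x$, then $K$ is pluripolar. If $K$ is pluripolar, then $K^*=\{h_K>0\}$.*

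*Proof.* (a) Let $Q=s\mathbf 1_{X\setminus K}$. Lemma 2 gives $V_Q(x)\ge(1-\theta)s$. Choose a member of $\mathcal P$ below $Q$ whose value at $x$ exceeds $V_Q(x)-1/2$, and subtract $1/2$.

(b) If $\mu\in J_x$ and $t=\mu(K)>0$, then (2) implies (1). Conversely, suppose (1) holds. By (F2), it holds with any $\varphi\in\mathcal P$ in place of $\ell_p$. Applying it to the function from (a) gives
$$(1-h_K(x))s-1\le C+(1-t)s\qquad\text{for all }s>0.$$
Hence $h_K(x)\ge t$. This proves the first assertion and the inclusion $\widehat K\subset\{h_K=1\}$.

The same use of (F2) shows that $V_K<\infty$ on $\widehat K$. Conversely, if $V_K(x)<\infty$, Lemma 2 gives $\mu\in J_x$ with $\mu(K)=1$, so $x\in\widehat K$.

(c) The first assertion follows from (b) and (F3). If $h_K(x)>0$, then (2) shows that every $\omega$-psh function equal to $-\infty$ on $K$ equals $-\infty$ at $x$. If $h_K(x)=0$, take $\varphi_j$ from (a) with $\theta=0$ and $s=2^j$. Then $\sum_{j\ge1}2^{-j}(\varphi_j-2^j)$ is $\omega$-psh, equals $-\infty$ on $K$, and is at least $-1$ at $x$. ∎

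## 3. Proofs of Theorems A and B

**Proof of Theorem A.** Suppose $E=\{u<\infty\}$ for an envelope $u$. The compact sets $L_j=\{u\le j\}$ increase to $E$, and $u\le1+\sum_j\mathbf 1_{X\setminus L_j}$. For $x\notin E$ and $\mu\in J_x$, inequality (2) gives
$$\infty=u(x)\le c(x,\mu)+1+\sum_j\mu(X\setminus L_j),$$
so the series diverges.

Conversely, suppose the $L_j$ are given. The function $Q=\sum_j\mathbf 1_{X\setminus L_j}$ is lower semicontinuous and finite on $E$. Thus $V_Q\le Q<\infty$ on $E$. By the hypothesis and Lemma 2, $V_Q=\infty$ outside $E$. Now apply Lemma 1. ∎

**Proof of Theorem B.** *Part 1.* Put $H=\sup_jh_{K_j}$ and $F=\bigcup_jK_j^{[\theta]}$. By Lemma 3, $F=\{H>\theta\}$ and $F$ has measure zero. Let $Q_k=k\mathbf 1_{X\setminus K_k}$ and $g_k=1-V_{Q_k}/k$. Then $g_k$ is upper semicontinuous and $0\le g_k\le1$. By Lemma 2,
$$g_k(x)=\max_{\mu\in J_x}\Big(\mu(K_k)-\frac{c(x,\mu)}k\Big),$$
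so $g_k\uparrow H$. Therefore the compact sets $F_k=\{g_k\ge\theta+1/k\}$ increase to $F$.

Let $x\notin F$ and $\mu\in J_x$. Inequality (2) for $V_{Q_k}$ reads $\int g_k\,d\mu\le g_k(x)+c(x,\mu)/k$. Letting $k\to\infty$ gives
$$\int H\,d\mu\le H(x)\le\theta. \tag{3}$$
Hence $(\theta+1/k)\,\mu(F_k)\le\theta$, that is,
$$\mu(X\setminus F_k)\ge\frac1{k\theta+1}.$$
The sum over $k$ diverges, so $F$ is a convergence set by Theorem A.

*Part 2.* We may assume that the $K_j$ increase. Use the notation above with $\theta=0$, so that $F=\bigcup_jK_j^*$. By (3),
$$\mu(F)=0\qquad\text{for }x\notin F,\ \mu\in J_x. \tag{4}$$
Let $L_k$ exhaust $E$ as in Theorem A. The compact sets $L_k\cup F_k$ increase to $E\cup F$, which has measure zero. For $x\notin E\cup F$ and $\mu\in J_x$, (4) gives $\mu(X\setminus(L_k\cup F_k))=\mu(X\setminus L_k)$. So Theorem A applies to $E\cup F$. ∎

## 4. Bordered curves

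From now on $n\ge2$. The idea behind Theorem C is as follows. By Baire's theorem, an envelope that is finite on a compact set is bounded on a relatively open piece of it. We build compact sets $A_i$ so that any choice of open pieces contains the whole boundary of some holomorphic curve. The maximum principle then bounds the envelope at an interior point of that curve. We must also keep this point out of the hulls of the individual sets.

Let $m\ge2$. Let $D$ be the Riemann sphere minus $m$ bounded open discs with disjoint closures, called the *holes*. Denote their boundary circles by $T_1,\dots,T_m$, and let $\nu$ be harmonic measure on $\partial D$ at $\infty$.

A *curve* on $D$ is a continuous map $\Phi:D\to\mathbb C^{n+1}\setminus\{0\}$ that is holomorphic in the interior. With the uniform norm, the curves on $D$ form an open subset of a Banach space. Put
$$x(\Phi)=[\Phi(\infty)],\qquad\gamma_i(\Phi)=[\Phi(T_i)],\qquad t_i(\Phi)=\nu(T_i),$$
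$$b(\Phi)=\int\log|\Phi|\,d\nu-\log|\Phi(\infty)|.$$
We call $x(\Phi)$ the *centre*. The weights $t_i$ depend only on $D$, are positive, and sum to $1$.

For $\varphi\in\mathcal P$, the function $\varphi([\Phi])+\log|\Phi|$ is continuous on $D$ and subharmonic inside. Hence every envelope $u$ satisfies
$$u(x(\Phi))\le b(\Phi)+\sum_{i=1}^mt_i(\Phi)\sup_{\gamma_i(\Phi)}u. \tag{5}$$

Call $\Phi$ *tight* if
$$h_{\gamma_i(\Phi)}(x(\Phi))\le t_i(\Phi)\qquad(i=1,\dots,m).$$
By Lemma 3(c), the boundary pieces $\gamma_i$ of a tight curve are pluripolar. The next lemma is a Baire category form of the familiar construction of pluripolar graphs by very fast approximation; compare [LMP].

**Lemma 4.** *The tight curves are dense among the curves on $D$.*

*Proof.* For $i\le m$ and $k\ge1$, let $G_{i,k}$ be the set of curves $\Phi$ on $D$ for which there are a homogeneous polynomial $p$ and a number $S\ge k$ with
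$$\ell_p\le0\ \text{ on }X,\qquad\ell_p<-S\ \text{ on }\gamma_i(\Phi),\qquad\ell_p(x(\Phi))>-(t_i+1/k)S. \tag{6}$$
This set is open. If $\Phi\in G_{i,k}$ has centre $x$ and $\mu\in J_x$, then (2) and (6) give
$$\mu(\gamma_i(\Phi))\le t_i+\frac{1+c(x,\mu)}k.$$
So every curve in $\bigcap_{i,k}G_{i,k}$ is tight. By Baire's theorem, it suffices to show that each $G_{i,k}$ is dense.

*Step 1: an auxiliary function.* Let $w$ be the harmonic function on $D$ equal to $1$ on $T_i$ and $0$ on the other circles. Then $w(\infty)=t_i$, and $w$ extends harmonically across $\partial D$ by reflection. Let $a_j$ be the centre of $T_j$, and put $\rho_j(\zeta)=(\zeta-a_j)/(\zeta-a_1)$. Cancelling the periods of the conjugate of $w$ around $T_2,\dots,T_m$, we obtain
$$w=\operatorname{Re}g+\sum_{j=2}^m\beta_j\log|\rho_j|,$$
with $\beta_j$ real and $g$ holomorphic near $D$. Choose integers $L\ge1$ and $n_j$ such that $\big|\sum_j(\beta_j-n_j/L)\log|\rho_j|\big|<1/(2k)$ on $D$. The holomorphic function
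$$f=e^{-Lg-L/(2k)}\prod_{j=2}^m\rho_j^{-n_j}$$
then satisfies
$$-w-\frac1k<\frac1L\log|f|<-w\qquad\text{on }D. \tag{7}$$
In particular $\max_D|f|<1$.

*Step 2: rational curves.* By Mergelyan's theorem for finitely connected sets, curves with rational components are dense. Let $\Psi$ be such a curve.

Since $n\ge2$, the dimension of the space of homogeneous polynomials $p$ of degree $d$ grows at least quadratically in $d$. The functions $p\circ\Psi$ lie in a space of dimension $O(d)$. So $p\circ\Psi\equiv0$ for some $p\neq0$. Take such a $p$ of least degree $d\ge1$, scaled so that $\ell_p\le0$.

By minimality, some partial derivative $p_r=\partial p/\partial Z_r$ satisfies $p_r\circ\Psi\not\equiv0$. Replace $\Psi(\zeta)$ by $\Psi(\zeta/(1+\delta\zeta))$ for a small generic $\delta$. This changes $\Psi$ arbitrarily little on $D$, preserves $p\circ\Psi\equiv0$, and ensures $p_r(\Psi(\infty))\ne0$.

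*Step 3: perturbation.* Let $e_r$ be the $r$-th coordinate vector and put $\Psi_N=\Psi+f^Ne_r$. Then $\Psi_N\to\Psi$ uniformly, and
$$p\circ\Psi_N=f^N\,(p_r\circ\Psi+o(1))$$
uniformly on $D$. Consequently
$$\ell_p([\Psi_N])\le\frac Nd\log|f|+O(1)\ \text{ on }D,\qquad\ell_p(x(\Psi_N))=\frac Nd\log|f(\infty)|+O(1).$$
By (7), $\max_{T_i}\log|f|<-L$ and $\log|f(\infty)|>-(t_i+1/k)L$. So for all large $N$, the curve $\Psi_N$ satisfies (6) with $S=NL/d$. ∎

**Lemma 5.** *Let $U_1,\dots,U_q\subset X$ be nonempty open sets, $q\ge2$. There is a curve with $q$ holes such that $t_i=1/q$ and $\gamma_i\subset U_i$ for all $i$.*

*Proof.* Let $a_1,\dots,a_q$ be the $q$-th roots of unity, and choose vectors $v_i$ with $[v_i]\in U_i$. Put
$$\Psi(\zeta)=v_0+\sum_{i=1}^q\frac{v_i}{\zeta-a_i}.$$
The range of the sum has measure zero in $\mathbb C^{n+1}$. So we can choose $v_0$ such that $\Psi$ has no zero, including at $\infty$. As $\zeta\to a_i$ we have $[\Psi(\zeta)]\to[v_i]$. Take as holes sufficiently small discs of equal radius centred at the $a_i$. Rotational symmetry gives $t_i=1/q$. ∎

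Let $\Phi$ be a curve with $m$ holes. A curve $\Psi$ is an *$\varepsilon$-extension* of $\Phi$ if it has the same first $m$ holes and exactly one more, and
$$|\Psi-\Phi|<\varepsilon\ \text{ on }T_1\cup\dots\cup T_m\cup\{\infty\},\qquad t_{m+1}(\Psi)<\varepsilon,\qquad b(\Psi)<b(\Phi)+\varepsilon.$$
On a fixed domain, this is an open condition on $\Psi$. The maximum principle gives $t_i(\Psi)\le t_i(\Phi)$ for $i\le m$. If $\varepsilon$ is small enough, the centre and the first $m$ boundary pieces of $\Psi$ lie in any prescribed neighbourhoods of those of $\Phi$.

**Lemma 6.** *Let $\Phi$ be a tight curve with $m$ holes, let $U\subset X$ be open and nonempty, and let $\varepsilon>0$. Then $\Phi$ has an $\varepsilon$-extension $\Psi$ with $\gamma_{m+1}(\Psi)\subset U$.*

*Proof.* Let $D$ be the domain of $\Phi$. The set $[\Phi(D)]$ has measure zero, since $n\ge2$ and the boundary pieces are pluripolar. Choose $v$ with $[v]\in U\setminus[\Phi(D)]$. Take $|v|$ so large that $[\Phi(\zeta)+\lambda v]\in U$ for all $\zeta\in D$ and $|\lambda|=1$.

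Fix a finite interior point $a$ of $D$. For small $\eta>0$, put
$$D_\eta=D\setminus\{|\zeta-a|<\eta\},\qquad\Psi_\eta(\zeta)=\Phi(\zeta)+\frac\eta{\zeta-a}\,v.$$
On $D_\eta$, the map $\Psi_\eta$ takes values in the fixed compact set $\{\Phi(\zeta)+\lambda v:\zeta\in D,\ |\lambda|\le1\}$, which does not contain $0$. So $\Psi_\eta$ is a curve, and $\log|\Psi_\eta|$ is bounded independently of $\eta$. Moreover $\gamma_{m+1}(\Psi_\eta)\subset U$, and $\Psi_\eta\to\Phi$ uniformly on $\partial D\cup\{\infty\}$ as $\eta\to0$.

Let $\nu_\eta$ be the harmonic measure of $D_\eta$ at $\infty$. If $G$ is the Green function of the interior of $D$ with pole $a$, then
$$t_{m+1}(\Psi_\eta)\le G(\infty)\big/\min_{|\zeta-a|=\eta}G\longrightarrow0.$$
Since $\nu_\eta\le\nu$ on $\partial D$, it follows that $\nu_\eta\to\nu$ in total variation. Hence $b(\Psi_\eta)\to b(\Phi)$, and any sufficiently small $\eta$ will do. ∎

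## 5. Construction of the compact sets

If $\Phi$ has $m$ holes, we set $\gamma_i(\Phi)=\varnothing$ and $t_i(\Phi)=0$ for $i>m$.

**Proposition 7.** *Fix $q\ge2$. There are disjoint nonempty compact pluripolar sets $A_1,A_2,\dots$ and curves $\Phi_1,\Phi_2,\dots$ with the following properties, where $\Phi_l$ has $m_l$ holes and centre $x_l$.*

**(P1)** *For all $i$ and $l$, we have $\gamma_i(\Phi_l)\subset A_i$ and $h_{A_i}(x_l)\le t_i(\Phi_l)$.*

**(P2)** *If $U_i$ is an open set meeting $A_i$ for $i=1,\dots,q$, then some $\Phi_l$ has $q$ holes and satisfies $t_i(\Phi_l)=1/q$ and $\gamma_i(\Phi_l)\subset U_i$ for all $i\le q$.*

**(P3)** *For every $l$, every $\varepsilon>0$ and every open set $U$ meeting $A_{m_l+1}$, some $\Phi_k$ is an $\varepsilon$-extension of $\Phi_l$ with $\gamma_{m_l+1}(\Phi_k)\subset U$.*

*Proof.* Let $\mathcal U$ be a countable base for the topology, with $X\in\mathcal U$. A *task* is either a tuple $(U_1,\dots,U_q)\in\mathcal U^q$ or a pair $(l,U)$ with $l\ge1$ and $U\in\mathcal U$. List the tasks in a sequence in which each occurs infinitely often. Fix nonempty open sets $W_1^0,W_2^0,\dots$ with pairwise disjoint closures.

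We construct tight curves $\Phi_k$ and nonempty open sets $W_i^k\subset W_i^{k-1}$ such that
$$A_i^k:=\bigcup_{l\le k}\gamma_i(\Phi_l)\subset W_i^k$$
and
$$h_{\gamma_i(\Phi_{l'})}(x_l)=0\qquad\text{for all }i\text{ and all }l\ne l'. \tag{8}$$
Stage $k\ge1$ has three steps.

*Step 1: choose a curve $\Psi$ according to the $k$-th task.*

* Suppose the task is $(U_1,\dots,U_q)$ and each $U_i$ meets $W_i^{k-1}$. By Lemma 5, choose $\Psi$ with $q$ holes, equal weights, and $\gamma_i(\Psi)\subset U_i\cap W_i^{k-1}$.
* Suppose the task is $(l,U)$, with $l<k$ and $U$ meeting $W_{m_l+1}^{k-1}$. By Lemma 6, choose a $1/k$-extension $\Psi$ of $\Phi_l$ with $\gamma_{m_l+1}(\Psi)\subset U\cap W^{k-1}_{m_l+1}$. Taking $\varepsilon$ small in that lemma, we also ensure $\gamma_i(\Psi)\subset W_i^{k-1}$ for $i\le m_l$.
* In all other cases, carry out the task $(X,\dots,X)$ instead.

*Step 2: perturb it.* All requirements in Step 1 are open conditions on curves with the same domain as $\Psi$. By Lemma 4, we may therefore assume that $\Psi$ is tight.

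For a unitary matrix $g$ we have $h_{gK}(gx)=h_K(x)$, so $g\Psi$ is tight as well. Pluripolar hulls have measure zero. Hence, for almost every $g$ with respect to Haar measure,
$$g\,x(\Psi)\notin\gamma_i(\Phi_l)^*\quad\text{and}\quad g^{-1}x_l\notin\gamma_i(\Psi)^*\qquad\text{for all }i\text{ and all }l<k.$$
Choose such a $g$ so close to the identity that $\Phi_k=g\Psi$ still meets the requirements of Step 1. By Lemma 3(c), condition (8) holds for $l,l'\le k$. Also $A_i^k\subset W_i^{k-1}$ for all $i$.

*Step 3: shrink the neighbourhoods.* If $A_i^k=\varnothing$, put $W_i^k=W_i^{k-1}$. Otherwise, tightness, (8) and subadditivity give $h_{A_i^k}(x_l)\le t_i(\Phi_l)$ for each $l\le k$. By Lemma 3(a), there are $\varphi_{k,l,i}\in\mathcal P$ with
$$\varphi_{k,l,i}\le k\ \text{ on }X,\qquad\varphi_{k,l,i}<0\ \text{ on }A_i^k,\qquad\varphi_{k,l,i}(x_l)>(1-t_i(\Phi_l))k-1.$$
Put $W_i^k=W_i^{k-1}\cap\bigcap_{l\le k}\{\varphi_{k,l,i}<0\}$. This completes stage $k$.

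Now let $A_i$ be the closure of $\bigcup_kA_i^k$. Then
$$A_i\subset\overline{W_i^k}\qquad\text{for every }k\ge0. \tag{9}$$
In particular the $A_i$ are disjoint. The tasks $(l,X)$ make the numbers $m_k$ unbounded, so every $A_i$ is nonempty.

Fix $i$, $l$ and $\mu\in J_{x_l}$. For all large $k$ the function $\varphi_{k,l,i}$ is defined, and it is nonpositive on $A_i$ by (9). Inequality (2) gives
$$(1-t_i(\Phi_l))k-1\le c(x_l,\mu)+k(1-\mu(A_i)).$$
Dividing by $k$ and letting $k\to\infty$ yields $\mu(A_i)\le t_i(\Phi_l)$. This proves (P1). Since $t_i(\Phi_l)<1$, Lemma 3(c) shows that $A_i$ is pluripolar.

Finally, it suffices to check (P2) and (P3) for open sets in $\mathcal U$. By (9), an open set meeting $A_i$ meets every $W_i^k$. So the corresponding task is carried out at arbitrarily late stages, which gives (P2) and (P3). ∎

## 6. Proof of Theorem C

Take the sets and curves from Proposition 7. Let $E=\{u<\infty\}$ be a convergence set, where $u$ is an envelope.

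If $A_i\subset E$, then $A_i$ is the union of the closed sets $A_i\cap\{u\le M\}$, $M\in\mathbb N$. By Baire's theorem, there are an open set $U_i$ and a number $M_i\ge0$ such that
$$U_i\cap A_i\ne\varnothing,\qquad u\le M_i\ \text{ on }U_i\cap A_i. \tag{10}$$

**Part 1.** Suppose $A_1\cup\dots\cup A_q\subset E$. Apply (P2) to the sets $U_1,\dots,U_q$ from (10), obtaining a curve $\Phi_l$. By (5),
$$u(x_l)\le b(\Phi_l)+\frac1q\sum_{i=1}^qM_i<\infty,$$
so $x_l\in E$. On the other hand, (P1) gives $h_{A_i}(x_l)\le1/q$ for each $i\le q$. By Lemma 3(b), $x_l\notin\bigcup_{i\le q}A_i^{[1/q]}$.

**Part 2.** Put $K_j=A_1\cup\dots\cup A_j$, and suppose $\bigcup_jK_j\subset E$. Choose $U_i$ and $M_i$ as in (10) for every $i$. Call $\Phi_l$ *good* if $\gamma_i(\Phi_l)\subset U_i$ for all $i\le m_l$. For a good curve $\Theta$, inequality (5) gives
$$u(x(\Theta))\le B(\Theta):=b(\Theta)+\sum_it_i(\Theta)M_i. \tag{11}$$

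By (P2) there is a good curve $\Theta_q$ with $q$ holes. Put $C=B(\Theta_q)+1$ and $O_{q-1}=X$. For each $m\ge q$ we shall choose a good curve $\Theta_m$ with $m$ holes and centre $y_m$, and an open set $O_m$, such that
$$B(\Theta_m)<C,\qquad y_m\in O_m\subset O_{m-1},\qquad\overline{O_m}\subset\{V_{K_{m-1}}>m\}. \tag{12}$$

Suppose $\Theta_m$ has been chosen with $B(\Theta_m)<C$ and $y_m\in O_{m-1}$. By (P1) and subadditivity,
$$h_{K_{m-1}}(y_m)\le\sum_{i<m}t_i(\Theta_m)=1-t_m(\Theta_m)<1.$$
Thus $V_{K_{m-1}}(y_m)=\infty$ by Lemma 3(b). Since $V_{K_{m-1}}$ is lower semicontinuous, there is a neighbourhood $O_m$ of $y_m$ satisfying (12).

By (P3), for any $\varepsilon>0$ we can choose among the $\Phi_k$ an $\varepsilon$-extension $\Theta_{m+1}$ of $\Theta_m$ whose last boundary piece lies in $U_{m+1}$. If $\varepsilon$ is small enough, then $\Theta_{m+1}$ is good, its centre lies in $O_m$, and
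$$B(\Theta_{m+1})\le B(\Theta_m)+\varepsilon+\varepsilon M_{m+1}<C.$$
This completes the induction.

Let $y$ be the limit of a subsequence of $(y_m)$. By (11), (12) and lower semicontinuity, $u(y)\le C$. Hence $y\in E$. However, $y\in\overline{O_m}$ for every $m$. So for fixed $j$ and all large $m$,
$$V_{K_j}(y)\ge V_{K_{m-1}}(y)>m.$$
Thus $V_{K_j}(y)=\infty$ for every $j$, and $y\notin\bigcup_j\widehat K_j$. ∎

**Remark.** Theorem B yields convergence sets outside all the classes listed in Section 1. Let $n\ge2$ and $0<\theta<1$. By Theorem C(1) with $q\ge1/\theta$ and the Chen–Ma theorem, one of the sets $K=A_i$ satisfies $K^{[\theta]}\ne K^*$. Let $S$ be a countable dense subset of $X$ disjoint from $K^*$. Since $\{s\}^*=\{s\}$ for each point $s$, Theorem B shows that $E=K^{[\theta]}\cup S$ is a convergence set.

* The set $E$ is dense and meagre, so it is not a $G_\delta$ set and does not lie in the graph of an entire function.
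* It contains $K$ but not $K^*$. By (4), it is therefore not a countable union of pluripolar hulls of compact sets.
* It is not the projective hull of a compact set $L$. Otherwise choose $x\in S\setminus L$. Applying (4) to $K^*\cup(S\setminus\{x\})\supset L$ gives $h_L(x)=0$, contradicting $x\in\widehat L$.
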